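\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}{Definition}

\newcommand\SG{{\rm SG}}
\newcommand\KG{{\rm KG}}
\newcommand\Z{{\mathbb Z}}

\title{On the non-$3$-colorability of $4$-chromatic Schrijver graphs:
reversing an odd cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short counting proof that the Schrijver graph $\SG(2k+2,k)$, and
hence the Kneser graph $\KG(2k+2,k)$, has no proper $3$-coloring. In such a
coloring, rotating the ground set could not change how many times the color
increases along a cycle. But there is an odd cycle that a half-turn reverses.
Unlike the elementary proof of Simonyi and Tardos, the argument needs no
description of the structure of the graph. It also gives their theorem on the
chromatic number of all reduced drums, and it removes the Borsuk--Ulam theorem
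from their characterization of the critical edges of $\SG(2k+2,k)$.
\end{abstract}

\section{Introduction}

The chromatic number of Kneser graphs was conjectured by Kneser \cite{Kne} and
determined by Lov\'asz \cite{Lov} with the help of the Borsuk--Ulam theorem.
Schrijver \cite{Sch} then found vertex-critical subgraphs with the same
chromatic number. Both results have combinatorial proofs, due to Matou\v{s}ek
\cite{Mat} and Ziegler \cite{Zie}, which rest on discrete versions of the
Borsuk--Ulam theorem. Simonyi and Tardos \cite{ST} showed that more modest
tools suffice in the first non-trivial case, that of chromatic number four. The
purpose of this paper is to reduce that case to one odd cycle and one double
counting.

We first fix the notation. Graphs are finite and simple, $\chi(G)$ is the
chromatic number of $G$, and $[h]=\{1,\dots,h\}$. A \emph{homomorphism} from
$G$ to $H$ is a map of the vertices that takes edges to edges; its existence
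implies $\chi(G)\le\chi(H)$. A \emph{closed walk} is a cyclic sequence of
vertices, each adjacent to the next. It has a direction, but no distinguished
starting point. An automorphism \emph{reverses} a walk if it takes it to the
same walk traversed backwards. For $A\subseteq\Z_n$ we write
$A+t=\{a+t:a\in A\}$, and we call $A$ \emph{stable} if it is disjoint from
$A+1$.

\begin{defi}
Let $n\ge2k\ge2$. The \emph{Kneser graph} $\KG(n,k)$ has the $k$-element
subsets of $\Z_n$ as vertices, two of them being adjacent when they are
disjoint. Its stable vertices induce the \emph{Schrijver graph} $\SG(n,k)$.
\end{defi}

Simonyi and Tardos prove $\chi(\SG(2k+2,k))=4$ in two stages. First they give a
full description of the graph, which goes back to Braun and to Li, showing that
it is a so-called reduced drum. Then they find the chromatic number of reduced
drums by following the winding number of a $3$-coloring from layer to layer.
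The last layer is a cycle or a M\"obius ladder, and these need separate
arguments, the second one a congruence modulo~$4$. Other proofs locate a
quadrangulation of the projective plane or of the Klein bottle in the graph
\cite{ST}, or map a generalized Mycielski graph into it \cite{KS1,KS2}. They
then apply a coloring theorem such as that of Youngs \cite{Y} or its extension
in \cite{AHNNO,MS}. For recent proofs of theorems of this type see
\cite{KLNNO,NPW}.

Our whole proof is in Section~\ref{sect:sg}, and it uses no outside result. The
next two sections are further applications of its only lemma:
Section~\ref{sect:drum} covers all reduced drums, and Section~\ref{sect:crit}
deals with critical edges.

The three theorems below are known, and so is the counting device. Orienting
edges towards the larger color goes back at least to Minty \cite{Min} and is a
standard tool for quadrangulations, cf.\ \cite{Y,NPW}. Cereceda, van den Heuvel
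and Johnson \cite{CHJ} used the invariance of an equivalent quantity on an odd
cycle, together with a change of its sign, in a recoloring problem. What we add
is the observation that in $\SG(2k+2,k)$ the rotation of the ground set
supplies both the invariance and the change of sign. This makes the structure
theorem, the analysis of the last layer and the surfaces all unnecessary. A
closer comparison with earlier work is given in Section~\ref{sect:rel}.

\section{The chromatic number of $\SG(2k+2,k)$}\label{sect:sg}

This section proves the $4$-chromatic case of the theorems of Lov\'asz and
Schrijver.

\begin{thm}\label{thm:sg}
For every $k\ge1$ we have $\chi(\SG(2k+2,k))=\chi(\KG(2k+2,k))=4$.
\end{thm}

We state the lemma behind the lower bound, deduce the theorem, and then prove
the lemma. The following term is standard; see \cite{TV}, where the shifts of
Schrijver graphs are determined.

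\begin{defi}
A \emph{shift} of a graph is an automorphism that takes every vertex to one of
its neighbors.
\end{defi}

\begin{lemma}\label{lem:shift}
If a power of a shift of $G$ reverses a closed walk of odd length, then
$\chi(G)\ge4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sg} using Lemma~\ref{lem:shift}]
The upper bound is Kneser's: color each set meeting $\{1,2,3\}$ with an element
of the intersection. The other sets are $k$-subsets of a $(2k-1)$-set, so they
can share a fourth color.

For the lower bound let $G$ be the graph on the stable subsets of $\Z_{2k+2}$
with \emph{at least} $k$ elements, disjoint sets being adjacent. Choosing a
$k$-subset of each vertex gives a homomorphism from $G$ to $\SG(2k+2,k)$, so it
suffices to show $\chi(G)\ge4$. By the definition of stability, $\rho(A)=A+1$
is a shift of $G$.

Let $I_r=\{1-r,3-r,\dots,r-1\}$ be the block of $r$ points spaced two apart and
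centered at $0$, with $I_0=\emptyset$. For $0\le i\le k$ place $i$ points
around $0$ and $k-i$ points around the opposite residue $k+1$:
\begin{align*}
A_i&=I_i\cup(I_{k-i}+k+1)\\
   &=\{1-i,3-i,\dots,i-1\}\cup\{i+2,i+4,\dots,2k-i\}.
\end{align*}
If both blocks are non-empty, they are at distance $3$ at either end, so $A_i$
is always a stable $k$-set. For $i<k$ the sets $A_i$ and $A_{i+1}$ are
disjoint: their first blocks partition the arc $\{-i,\dots,i\}$, their second
blocks partition the arc $\{i+2,\dots,2k-i\}$, and these arcs do not meet. The
set $O$ of all odd residues is disjoint from $A_0$. As $A_i+k+1=A_{k-i}$, the
sequence
\begin{equation}\label{eq:walk}
O,\ A_0,\ A_1,\ \dots,\ A_k,\ O+k+1
\end{equation}
is a walk in $G$ reversed by $\rho^{k+1}$. For odd $k$ it is closed and has
length $k+2$. For even $k$ its ends are disjoint, and the edge between them
completes it to a closed walk of length $k+3$, still reversed by $\rho^{k+1}$.
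Either length is odd, so Lemma~\ref{lem:shift} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Suppose $G$ is properly colored with $0,1,2$. Call a step of a walk an
\emph{ascent} if it increases the color. Of the two directions of an edge
exactly one is an ascent. A closed walk of length four has exactly two ascents.
Otherwise three consecutive steps would all increase or all decrease the color,
and that takes four colors.

Let $\rho$ be a shift, let $Q=(v_1,\dots,v_\ell)$ be any closed walk, and write
$a(Q)$ for its number of ascents. The $\ell$ closed walks
$(v_i,v_{i+1},\rho v_{i+1},\rho v_i)$, with indices modulo $\ell$, have $2\ell$
ascents in total. Together they traverse $Q$ forwards, $\rho Q$ backwards, and,
for each $i$, the edge between $v_i$ and $\rho v_i$ once in each direction.
Hence
$$2\ell=a(Q)+\bigl(\ell-a(\rho Q)\bigr)+\ell,$$
that is, $a(\rho Q)=a(Q)$. If $\rho^m$ reverses $Q$, we get
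$a(Q)=a(\rho^mQ)=\ell-a(Q)$, so $\ell$ is even.
\end{proof}

For example, for $k=3$ the closed walk is the pentagon
$$\{1,3,5,7\},\quad\{2,4,6\},\quad\{0,3,5\},\quad\{7,1,4\},\quad\{6,0,2\},$$
which is reversed by adding $4$ modulo $8$.

\section{Reduced drums}\label{sect:drum}

Simonyi and Tardos obtain Theorem~\ref{thm:sg} as the case $h=k+1$, $n=2k+2$ of
a result on the following two-parameter family. Lemma~\ref{lem:shift} gives
that result for all values of the parameters.

\begin{defi}[\cite{ST}]
Let $h\ge2$ and $n=2m\ge4$. The \emph{drum} $D_{h,n}$ has vertex set
$[h]\times\Z_n$. Its edges join $(i,j)$ to $(i,j+1)$, to $(i+1,j)$ if $i<h$,
and to every $(i,j')$ with $j-j'$ odd if $i\in\{1,h\}$. The map
$\gamma(i,j)=(h+1-i,j+m)$ is an automorphism of order two. Identifying every
vertex with its image under $\gamma$ yields the \emph{reduced drum} $D'_{h,n}$.
\end{defi}

\begin{thm}[\cite{ST}]\label{thm:drum}
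Let $h\ge2$ and $n=2m\ge4$. The chromatic number of $D'_{h,n}$ is $2$ when
$h+m$ is odd, and $4$ when $h+m$ is even.
\end{thm}

\begin{proof}
The parity of $i+j$ is a proper $2$-coloring of the drum. When $h+m$ is odd it
is preserved by $\gamma$, so it properly colors $D'_{h,n}$, too. From now on
let $h+m$ be even.

For the lower bound extend $D'_{h,n}$ to a graph $G$ by two adjacent new
vertices $p_0,p_1$, indexed modulo $2$, joining $(1,j)$ to $p_j$ for every $j$.
Sending $p_0$ to $(1,1)$ and $p_1$ to $(1,0)$ while fixing the other vertices
is a homomorphism from $G$ to $D'_{h,n}$. The map $\rho$ given by
$\rho(i,j)=(i,j+1)$ and $\rho(p_j)=p_{j+1}$ is a shift of $G$. Since $(i,m)$ is
identified with $(h+1-i,0)$, the sequence
$$p_0,\ (1,0),\ (2,0),\ \dots,\ (h,0),\ p_m$$
is a walk reversed by $\rho^m$. If $h$ and $m$ are even, it is closed and has
length $h+1$. If they are odd, the edge $p_1p_0$ closes it, giving length
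$h+2$. By Lemma~\ref{lem:shift}, $\chi(D'_{h,n})\ge\chi(G)\ge4$.

For the upper bound represent each vertex of $D'_{h,n}$ by its unique copy in
the half $[h]\times[m]$ of the drum. The edges coming from within either half
form a bipartite graph, by the parity of $i+j$. An edge coming from between the
halves either joins $\{1\}\times[m]$ to $\{h\}\times[m]$, or belongs to the
matching $\{(i,1)(h+1-i,m):1<i<h\}$, which avoids these two rows. So these
edges form a bipartite graph as well, and the pair of the two $2$-colorings is
a proper $4$-coloring.
\end{proof}

\section{Critical edges}\label{sect:crit}

An edge is \emph{critical} if deleting it lowers the chromatic number. An edge
$VW$ of a Schrijver graph is \emph{interlacing} if, going around $\Z_n$, we
meet the elements of $V$ and of $W$ alternately. In \cite{ST} the ``only if''
part of the next theorem is derived from the Borsuk--Ulam theorem, in a form
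valid for all Schrijver graphs. In the $4$-chromatic case it follows from
Section~\ref{sect:sg}. We include the ``if'' part for completeness; it
specializes the colorings of \cite{ST}.

\begin{thm}[\cite{ST}]\label{thm:crit}
In $\SG(2k+2,k)$ an edge $VW$ is critical if and only if it is interlacing.
\end{thm}

\begin{proof}
Suppose $VW$ is not interlacing, so $k\ge2$. In the graph $G$ from the proof of
Theorem~\ref{thm:sg} the only vertices with more than $k$ elements are $O$ and
$O+1$. Let $G'$ be the spanning subgraph formed by the edges at these two
vertices and the interlacing edges between $k$-sets. The map $A\mapsto A+1$ is
a shift of $G'$. The edges $A_iA_{i+1}$ are interlacing, because the two sets
alternate on both arcs of their union, and the ends of the first arc are in
$A_{i+1}$ while those of the second are in $A_i$. Thus $G'$ contains the closed
walk obtained from (\ref{eq:walk}), and $\chi(G')\ge4$ by
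Lemma~\ref{lem:shift}. Each of $O$ and $O+1$ has $k+1\ge3$ subsets of size $k$,
so we can replace each by such a subset other than $V$ and $W$. This gives a
homomorphism from $G'$ to $\SG(2k+2,k)$ that avoids the edge $VW$. Hence $VW$
is not critical.

Now suppose $VW$ is interlacing, and let $a,b$ be the two residues outside
$V\cup W$. Give color $0$ to the vertices containing $a$, color $1$ to the
other vertices containing $b$, and color $2$ to the rest. A monochromatic edge
partitions $V\cup W$ into two stable sets. If $a$ and $b$ are consecutive, then
$V\cup W$ is a single arc and $\{V,W\}$ is the only such partition. Otherwise
there are two arcs and exactly one further partition. It is the partition by
parity, which differs from $\{V,W\}$ as it does not separate $a-1$ from $a+1$.
Its parts have size $k$ only if $a-b$ is odd.

In that case let $X$ be the part whose elements have the parity of $b$, and
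change the color of $X$ to $1$. If a neighbor of $X$ contains $b$, its other
$k-1$ elements have the parity of $a$ and differ from $b\pm1$. There are just
$k-1$ such residues, and $a$ is among them, so this neighbor has color $0$. In
all cases we have a $3$-coloring in which only $VW$ is monochromatic, so $VW$
is critical.
\end{proof}

\section{Relation to winding numbers and quadrangulations}\label{sect:rel}

We close by locating the ingredients of Section~\ref{sect:sg} in earlier work.
None of these remarks is needed for the proofs.

The blocks $I_r$ occur in a homomorphism constructed by Kaiser and
Stehl\'{\i}k \cite{KS2}. Under the isomorphism of \cite{ST}, the sets
$A_0,\dots,A_k$ form one column of the drum. For even $k$ this column is itself
a cycle, and its rotations sweep out the quadrangulation of the Klein bottle
described in \cite{ST}. Accordingly, Lemma~\ref{lem:shift} is a symmetric
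instance of the principle behind the theorems of \cite{AHNNO,MS}, and behind
the criterion of Naserasr, Pujol and Wang \cite{NPW} for systems of even
cycles. The symmetry is what saves work: a shift produces all the quadrangles
by itself, so only one closed walk has to be exhibited.

For a closed walk $Q$ of length $\ell$, the number $2a(Q)-\ell$ is the signed
winding number of the $3$-coloring on $Q$. So the obstruction we use is the
same as in \cite{ST}, but we measure it on the columns of the drum instead of
its layers. On the layers one has to evaluate it at both ends and compare the
results. On a column it never has to be evaluated, since it is odd and equal to
its own negative.

\end{document}
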